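# Uniqueness, nondegeneracy and stability of the fractional φ⁴ kink of every order α > 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real α > 2, the least-energy kink of $(-\partial_x^2)^{\alpha/2}\phi+\phi^3-\phi=0$ is unique up to translation. It is odd, and its linearization has a simple zero eigenvalue followed by a spectral gap of at least 1/3. We determine its tail and prove nonlinear stability for the parabolic and wave equations. For 2 < α ≤ 4 the results also hold with an added term $-\beta\phi''$, β ≥ 0. This covers all subsonic travelling kinks of those orders and the extended Fisher–Kolmogorov equation. The proof uses no maximum principle and no computer assistance.

## 1. Introduction

Let $D=\sqrt{-\partial_x^2}$. We study
$$D^\alpha\phi-\beta\phi''+\phi^3-\phi=0,\qquad \phi(\pm\infty)=\pm1. \tag{1}$$
Fix a smooth χ equal to $\operatorname{sgn}x$ for $|x|\ge1$. Put $H=H^{\alpha/2}(\mathbb R)$ and $X=\chi+H$. A *kink* is a solution of (1) in $X$, that is, a critical point of
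$$E[U]=\frac12\|D^{\alpha/2}U\|_2^2+\frac\beta2\|U'\|_2^2+\frac14\int(1-U^2)^2 .$$

### Known results

**The range 0 < α < 2, β = 0.** The maximum principle applies here. Existence, uniqueness and decay of the increasing solution are due to Cabré and Sire [CS]; see also [PSV]. For 1 < α < 2, Stefanov and Kevrekidis [SK] give a variational construction, the leading tail coefficient and local asymptotic stability. They also prove uniqueness among odd kinks under a spectral hypothesis, and spectral stability of travelling kinks.

**The range α > 2.** The maximum principle and the Perron–Frobenius property fail here.

- For 2 < α < 4 and β = 0, [SK, Theorem 6] states that there is an odd kink with nonnegative linearization, and gives its tail with error $O(x^{-4})$. It does not give uniqueness, global minimality, simplicity of the zero eigenvalue or nonlinear stability.
- The minimum of $E$ is the surface tension in higher-order phase-transition models. See [FM] for α = 4, [BDT] for optimal profiles of integer order, and [So, BP] for fractional orders.
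- For α = 4, equation (1) is the extended Fisher–Kolmogorov equation. A minimizing kink exists for β ≥ 0 [PTV], and the kink is unique for $\beta\ge\sqrt8$ [vdB]. Below $\sqrt8$ there are infinitely many kinks [KV]; see the survey in [BH, §2]. A uniqueness theorem for α > 2 must therefore restrict the class of kinks.

We use no result of [SK]. In particular we avoid the parity reduction in [SK, Lemma 2]. The cross term there should be $\frac12u_{\rm even}^2(u_{\rm odd}^2-1)$, which has no sign.

### New results

Throughout, we assume one of
$$\textbf{(I)}\quad 2<\alpha\le4,\ \ \beta\ge0;\qquad\qquad \textbf{(II)}\quad \alpha>4,\ \ \beta=0 .$$
An explicit energy level $\bar E$ is defined in (4). In case (II) it equals $0.59\cdot2^{-1/\alpha}\alpha/(\alpha-1)$.

**Theorem 1.** There is a smooth odd kink φ with the following properties.

1. **Uniqueness.** $E[\phi]=\min_XE<\bar E$, and every kink with energy at most $\bar E$ is a translate of φ. In particular, the minimizer is unique up to translation.
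2. **Nondegeneracy.** The operator $\mathcal L=D^\alpha-\beta\partial_x^2+3\phi^2-1$ on $L^2$ satisfies
$$\ker\mathcal L=\operatorname{span}\phi',\qquad \sigma(\mathcal L)\subset\{0\}\cup[\tfrac13,\infty).$$
3. **Tail.** With $C_\alpha=\Gamma(\alpha+1)\sin(\pi\alpha/2)/\pi$, as $x\to+\infty$,
$$\phi'(x)=C_\alpha x^{-\alpha-1}+O(x^{-\alpha-3}),\qquad \phi(x)=1-\frac{C_\alpha}{\alpha}x^{-\alpha}+O(x^{-\alpha-2}).$$

**Theorem 2.**

1. Let $U_0\in X$ satisfy $E[U_0]\le\bar E$, as all $U_0$ near φ do. Then the solution of $U_t+D^\alpha U-\beta U_{xx}+U^3-U=0$ with datum $U_0$ is global. It converges exponentially in $H$ to a translate of φ.
2. For $\nu\in\mathbb R$, the solution $\phi(x-\nu t)$ of $U_{tt}-(\beta+\nu^2)U_{xx}+D^\alpha U+U^3-U=0$ is orbitally stable in $X\times L^2$. That is, solutions starting near $(\phi,-\nu\phi')$ are global and stay near its translates.

The wave equation of [SK] is the case $\beta=1-\nu^2$. To my knowledge, uniqueness, nondegeneracy and nonlinear stability are new for all α > 2 with α ≠ 4. I also know of no earlier proof of uniqueness or nondegeneracy for α = 4 and $0\le\beta<\sqrt8$ over that whole range.

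### Method

A Hilbert–Schmidt bound on the Birman–Schwinger operator shows that *every* kink below a certain energy threshold is a strict local minimizer modulo translation. Hence two different kinks cannot be joined by a path below the threshold. We then show that the segment between suitable translates of two low-energy kinks does stay below it.

The Hilbert–Schmidt bound is classical [Si]. Deducing uniqueness from the local minimality of all critical points is also a known strategy; see for example [ABG]. The new work lies in the estimates that make this succeed for every α.

We use one sharp inequality. Beckner's theorem [Be] states that the unitary Fourier transform with kernel $e^{-2\pi ix\xi}$ has norm $(2\cdot3^{-3/4})^{1/2}$ from $L^{4/3}(\mathbb R)$ to $L^4(\mathbb R)$. Applying it twice, with Hölder's inequality in between, gives
$$\|k*g\|_4\le 2\cdot3^{-3/4}\,\|k\|_2\|g\|_{4/3}. \tag{2}$$

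## 2. Normalization and constants

We write $\hat g(\xi)=\int ge^{-ix\xi}dx$, $\|\cdot\|=\|\cdot\|_2$ and $\theta=1/\alpha$. Fix the following constants.

| Case | $d$ | $\bar A$ | $A_*$ |
|---|---|---|---|
| (I) | $5^{\alpha/2-1}/(\alpha-1)$ | $8/3$ | $3.3$ |
| (II) | $1$ | $2.36$ | $2.79$ |

Let ω > 0 solve $\beta\omega^2/2+\omega^\alpha/(2d)=1$. Set
$$b=\beta\omega^2/2\in[0,1),\qquad c=\omega^\alpha/2=(1-b)d,\qquad m(\xi)=b\xi^2+c|\xi|^\alpha,\qquad M=m(D).$$
Under the substitution $U(x)=u(\omega x)$ we have $E[U]=\frac2\omega\mathcal E(u)$. The new energy and equation are
$$\mathcal E(u)=\frac12\|M^{1/2}u\|^2+\frac18\int(1-u^2)^2,\qquad Mu=\frac12u(1-u^2). \tag{3}$$
From now on, "kink" refers to (3). We use the norm $\|g\|_H^2=\|g\|^2+\|M^{1/2}g\|^2$. For a given $u$ we write
$$a=1-u^2,\qquad A=\|a\|^2,\qquad V=\tfrac32a,\qquad w=u',\qquad L=M+1-V.$$
Thus $L$ is the Hessian of $\mathcal E$ at $u$. Define
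$$f(A)=\frac{\alpha A}{8(\alpha-1)}+\frac{8b(\alpha-2)}{9(\alpha-1)A},\qquad \bar{\mathcal E}=f(\bar A),\qquad \mathcal E_*=f(A_*),\qquad \bar E=\frac2\omega\bar{\mathcal E}. \tag{4}$$

Let $K$ be the even, bounded kernel with $\hat K=(1+m)^{-1}$. Then
$$K(x)=c\,C_\alpha|x|^{-1-\alpha}+O(|x|^{-3-\alpha})\qquad(|x|\ge1). \tag{5}$$
Indeed, near zero $\hat K=(1+b\xi^2)^{-1}-c|\xi|^\alpha+\rho(\xi)$ with $|\rho^{(j)}(\xi)|\le C_j|\xi|^{\alpha+2-j}$. Away from $x=0$, the inverse transform of $|\xi|^\alpha$ is $-C_\alpha|x|^{-1-\alpha}$. A dyadic decomposition shows that ρ contributes $O(|x|^{-3-\alpha})$. The smooth term and the high frequencies contribute rapidly decaying terms.

The function $Z(t)=\Gamma(1+t)\Gamma(2-t)$ is log-convex on $(-1,2)$, and $Z(0)=Z(1)=1$. The beta integral gives
$$\int_0^\infty\frac{\xi^{j-1}}{(1+\xi^\alpha)^2}\,d\xi=\frac{Z(j\theta)}j\qquad(0<j<2\alpha). \tag{6}$$

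**Lemma 1.**

(a) $\frac94\|K\|^2A_*\le2$.

(b) $f$ is strictly increasing on $[\bar A,\infty)$, and $\mathcal E_*>\bar{\mathcal E}+0.0225\,\bar A$.

*Proof.* In case (II), $\|K\|^2=Z(\theta)/\pi\le1/\pi$ and $2.79<8\pi/9$, which gives (a). Also $f$ is linear with slope at least 1/8, and $0.43/8>0.0225\cdot2.36$. This gives (b).

In case (I), minimizing over α gives $d\ge e\log5/(2\sqrt5)>0.978$. Hence
$$d^{-\theta}<1.012. \tag{7}$$
With $c=(1-b)d$, the quantity $\|K\|^2$ is convex in $b\in[0,1]$. At $b=1$ it equals 1/4. At $b=0$ it equals $d^{-\theta}Z(\theta)/\pi$, and $Z(\theta)\le\max\{Z(\frac14),Z(\frac12)\}=3\pi\sqrt2/16<0.834$. So $\|K\|^2<0.269$, which gives (a).

For $A'>A\ge\bar A$, the difference quotient of $f$ is at least $\frac16-\frac{16}{27AA'}>0$. In particular,
$$\mathcal E_*-\bar{\mathcal E}\ge\frac{19}{30}\Big(\frac16-\frac{16}{27\cdot8.8}\Big)>0.062>0.0225\,\bar A.\qquad\square$$

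## 3. Low-energy kinks are nondegenerate minima

A *finite-energy solution* is a solution of (3) in $\chi_0+H$ for some $\chi_0\in\{\pm\chi,\pm1\}$.

**Lemma 2.** A finite-energy solution satisfies $u-\chi_0\in H^s$ for all $s$, and
$$w=K*(Vw),\qquad |w(x)|\le C\langle x\rangle^{-1-\alpha},\qquad |a(x)|\le C\langle x\rangle^{-\alpha}.$$
Moreover $\mathcal E(u)\ge\frac{\alpha A}{8(\alpha-1)}$. If $u$ has a zero, then $\mathcal E(u)\ge f(A)$.

*Proof.* Regularity follows by bootstrapping, since $H^s$ is an algebra for $s\ge1$ and $M\chi$ lies in every $H^s$. Differentiating (3) gives $Lw=0$, that is, $w=K*(Vw)$.

Put $\rho_\varepsilon=\langle x\rangle^{-1-\alpha}+\varepsilon$. By (5), $|K|*\rho_\varepsilon\le C_0\rho_\varepsilon$ with $C_0$ independent of ε. Outside a compact set, $|V|\le1/(2C_0)$. So the finite number $S_\varepsilon=\sup|w|/\rho_\varepsilon$ satisfies $S_\varepsilon\le C+S_\varepsilon/2$, with $C$ independent of ε. Letting ε → 0 bounds $w$, and integration bounds $a$.

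Now $xw\in L^2$. Integration by parts in ξ gives $\langle D^\gamma u,xw\rangle=\frac{\gamma-1}2\|D^{\gamma/2}u\|^2$ for γ = 2 and γ = α. Testing (3) with $xw$ therefore yields the Pohozaev identity
$$b\|w\|^2+(\alpha-1)c\|D^{\alpha/2}u\|^2=A/4.$$
Hence
$$\mathcal E(u)=\frac{\alpha A}{8(\alpha-1)}+\frac{(\alpha-2)b}{2(\alpha-1)}\|w\|^2 .$$
If $u$ has a zero, then $A^{1/2}\|w\|\ge\int|1-u^2||u'|\ge4/3$. This gives the last claim. □

**Lemma 3.** Every nonconstant finite-energy solution has $A\ge A_*/2$. If also $A<A_*$, then for all $g\in H$,
$$\langle Lg,g\rangle\ge\Big(1-\sqrt{2A/A_*-1}\Big)\inf_{\lambda\in\mathbb R}\|g-\lambda w\|_H^2. \tag{8}$$

*Proof.* Let $B=(1+M)^{-1/2}V(1+M)^{-1/2}$, a self-adjoint operator on $L^2$. By Cauchy–Schwarz and Lemma 1(a),
$$\|B\|_{HS}^2=\frac1{4\pi^2}\iint\hat K(\xi)\hat K(\eta)|\hat V(\xi-\eta)|^2\,d\xi\,d\eta\le\|K\|^2\|V\|^2\le\frac{2A}{A_*}.$$
Since $Lw=0$, the function $(1+M)^{1/2}w$ is an eigenvector of $B$ with eigenvalue 1. So $2A/A_*\ge1$, and $B$ has norm at most $\sqrt{2A/A_*-1}$ on the orthogonal complement of this eigenvector. Finally, $\langle Lg,g\rangle=\langle(1-B)\psi,\psi\rangle$ with $\psi=(1+M)^{1/2}g$. □

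The *orbit* of a kink is the set of its translates.

**Lemma 4.** Let $u$ be a kink with $\mathcal E(u)<\mathcal E_*$, and let $O$ be its orbit. There are $\delta_0,c_1,C_1>0$ such that, whenever $v\in X$ and $\delta=\operatorname{dist}_H(v,O)\le\delta_0$,
$$c_1\delta^2\le\mathcal E(v)-\mathcal E(u)\le C_1\delta^2,\qquad \|\mathcal E'(v)\|_{H^*}\ge c_1\delta. \tag{9}$$

*Proof.* Lemmas 1(b) and 2 give $A<A_*$, so the constant in (8) is positive. The distance is attained because $\|u(\cdot+y)-u\|\to\infty$ as $|y|\to\infty$. After a translation, $v=u+g$ with $\|g\|_H=\delta$ and $g\perp_Hw$. Then
$$\mathcal E(v)-\mathcal E(u)=\tfrac12\langle Lg,g\rangle+O(\delta^3),\qquad \langle\mathcal E'(v),g\rangle=\langle Lg,g\rangle+O(\delta^3).$$
Now apply (8). □

## 4. The sublevel set $\{\mathcal E<\mathcal E_*\}$

Functions in $X$ with bounded energy are uniformly bounded and uniformly equicontinuous. To see this, choose a Schwartz function η with $\hat\eta=1$ near 0. Then $\|u-\eta*u\|_{H^1}\le C\|D^{\alpha/2}u\|$. Since $|u|\le1+|a|$, also $\|\eta*u\|_{C^1}\le C(1+\|a\|)$.

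**Lemma 5.** Let $u_n\in X$ satisfy $\sup_n\mathcal E(u_n)<\mathcal E_*$ and $\mathcal E'(u_n)\to0$ in $H^*$. Then, after translations, a subsequence converges in $X$ to a kink.

*Proof.* Any sequence of translates of the $u_n$ has a subsequence that converges locally uniformly. Since $D^\gamma g\in L^1$ for Schwartz $g$ and γ > 0, the limit solves (3). For the same reason, the derivatives appearing in the energy converge weakly in $L^2$. The limit is uniformly continuous and has $a\in L^2$, so it tends to 1 or −1 at each end. It is therefore a finite-energy solution.

Translate so that $u_n(0)=0$, and let $u$ be the limit. It has a zero, so it is nonconstant. Suppose that $u_n(\cdot+y_n)$, with $|y_n|\to\infty$, had a nonconstant subsequential limit $\tilde u$. Apply lower semicontinuity on disjoint large intervals, followed by Lemmas 2 and 3. Along that subsequence,
$$\liminf\mathcal E(u_n)\ge\mathcal E(u)+\mathcal E(\tilde u)\ge f(A)+\frac{\alpha\tilde A}{8(\alpha-1)}\ge f(A+\tilde A)\ge f(A_*).$$
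This is a contradiction, so all such limits are the constants ±1.

It follows that for every ε > 0 there is $R$ such that $|1-u_n^2|\le\varepsilon$ on $\{|x|\ge R\}$ for all large $n$. By continuity, $u_n$ is close to $\operatorname{sgn}x$ there. Hence $u\in X$. With $z_n=u_n-u$,
$$\langle\mathcal E'(u_n),z_n\rangle=\|z_n\|_H^2-\frac12\int(3-u_n^2-u_nu-u^2)z_n^2\ge\frac12\|z_n\|_H^2-o(1).$$
The inequality holds because the bracket is small outside $[-R,R]$, while $z_n\to0$ uniformly inside. Thus $z_n\to0$ in $H$. □

**Proposition 6.** Let $\Omega=\{v\in X:\mathcal E(v)<\mathcal E_*\}$.

(a) For each $v\in\Omega$ there is a kink $u$ with $\mathcal E(u)\le\mathcal E(v)$.

(b) Two kinks joined by a continuous path in Ω are translates of each other.

*Proof.* Consider the flow $\dot v=-\nabla_H\mathcal E(v)$. The vector field is locally Lipschitz and $\int\|\dot v\|_H^2\,dt\le\mathcal E(v(0))$. So the flow is global, and $\mathcal E'(v(t_n))\to0$ along some $t_n\to\infty$.

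Let $v(0)\in\Omega$. By Lemma 5, a subsequence of $v(t_n)$ approaches the orbit $O$ of a kink, and $\mathcal E(v(t))$ decreases to the energy of that kink. This proves (a). By (9), the trajectory eventually stays within distance $\delta_0$ of $O$, and $\operatorname{dist}(v(t),O)\to0$.

By (9) again, a trajectory starting close enough to $O$ stays within distance $\delta_0/2$ of $O$. The $\delta_0$-neighbourhood contains no other kinks, so this trajectory is attracted to $O$. By continuous dependence on the initial datum, the basin of $O$ is open. The basins thus partition Ω into disjoint open sets, and a path lies in just one of them. This proves (b). □

## 5. Low-energy kinks are close to a step function

Define the dilation-invariant quantity $Q=A^{3/4}\|u'\|_4$.

**Lemma 7.** Every kink with $A\le\bar A$ has $Q\le2.07$.

*Proof.* Put $N=\|w\|^2$, $Y=\int aw^2$ and $s=\langle Mw,w\rangle/N$. The identity $\langle Lw,w\rangle=0$ gives
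$$Y=\tfrac23(1+s)N,\qquad \|uw\|^2=N-Y=\tfrac13(1-2s)N\le\tfrac12Y. \tag{10}$$
In particular $0\le s\le\frac12$. Also $Y\le A^{1/2}\|w\|_4^2$.

*Case (I).* Let $\sigma=\|w'\|/\|w\|$. Since $m$ is a convex function of $\xi^2$, Jensen's inequality gives $s\ge m(\sigma)$. Integration by parts gives $\int|w|^3=-2\int u|w|w'$. Using (10) and $\sqrt{1-2s}/(1+s)\le e^{-2s}$, we get
$$\|w\|_3^3\le2\|uw\|\|w'\|=\sqrt3\,\sigma\frac{\sqrt{1-2s}}{1+s}\,Y\le\sqrt3\,\gamma Y,\qquad \gamma:=\sup_{\xi>0}\xi e^{-2m(\xi)}.$$
Since $a\le1$, we have $Y\le\|a_+\|_3\|w\|_3^2\le A^{1/3}\|w\|_3^2$. Thus $\|w\|_3\le\sqrt3\gamma A^{1/3}$. Next,
$$\|w\|_\infty^2\le K(0)\|w\|_H^2=\tfrac32K(0)Y\le\tfrac32K(0)A^{1/2}\|w\|_4^2 .$$
Inserting both bounds in $\|w\|_4^4\le\|w\|_\infty\|w\|_3^3$ gives
$$Q\le\sqrt3\,\gamma A\big(\tfrac32K(0)A\big)^{1/6}\le\tfrac8{\sqrt3}\,\gamma\,(4K(0))^{1/6}.$$

Both γ and $K(0)$ are log-convex in $b\in[0,1]$. The symbol at $b=1$ coincides with the symbol at $b=0$, α = 2. So it suffices to bound the right side for $b=0$ and 2 ≤ α ≤ 4. There
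$$\gamma=5^{-1/2}\Big(\frac{5(1-\theta)}{2e}\Big)^\theta,\qquad K(0)=d^{-\theta}\frac{\theta}{\sin\pi\theta}.$$
Here γ decreases in θ, and $\theta/\sin\pi\theta$ increases. With (7), this gives:

- for 2 ≤ α ≤ 3, $\gamma<0.381$ and $4K(0)<2.03$;
- for 3 ≤ α ≤ 4, $\gamma<0.408$ and $4K(0)<1.56$.

In both ranges $\gamma(4K(0))^{1/6}<0.44$, so $Q<2.04$.

*Case (II).* Let $k=\frac12K-K''$. By (6),
$$\pi\|k\|^2=\tfrac14Z(\theta)+\tfrac13Z(3\theta)+\tfrac15Z(5\theta).$$
The right side is convex in $\theta\in[0,\frac14]$. Its endpoint values are $47/60$ and $11\pi\sqrt2/64<47/60$. Since $\frac12w-w''=k*(Vw)$, inequality (2) gives
$$\|\tfrac12w-w''\|_4\le2\cdot3^{-3/4}\|k\|\|V\|\|w\|_4\le\Big(\frac{\sqrt3}{\pi}\cdot\frac{47}{60}\cdot2.36\Big)^{1/2}\|w\|_4\le1.01\|w\|_4 .$$
Pairing with $w^3$ gives $3\|ww'\|^2\le0.51\|w\|_4^4$. Now $\int w^4=-3\int uw^2w'$, so by (10),
$$\|w\|_4^8\le9\|uw\|^2\|ww'\|^2\le0.765\,Y\|w\|_4^4\le0.765\,A^{1/2}\|w\|_4^6 .$$
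Hence $Q^2\le0.765A^2\le0.765\cdot2.36^2<2.07^2$. □

The next lemma does not use the equation, and it allows $u$ to have many zeros.

**Lemma 8.** Let $u\in C^1(\mathbb R)$ satisfy $u(\pm\infty)=\pm1$ and $Q\le2.07$. Then there is $x_0$ with
$$\int\big(u-\operatorname{sgn}(x-x_0)\big)^4dx\le0.96\,A .$$

*Proof.* **Step 1: the largest downward swing.** Put
$$h=\sup_{x\le y}\min\{u(x),-u(y)\}\ge0,\qquad G(s)=\int_0^s(1-\tau^2)^{3/2}d\tau .$$
If $h>0$, the limits at ±∞ show that the supremum is attained, say at $x_1<y_1$. The function $u$ crosses every level in $(-1,1)$, and it crosses those in $(-h,h)$ at least three times. By Hölder's inequality,
$$\tfrac{3\pi}8+4G(\min\{h,1\})\le\int|a|^{3/2}|u'|\le Q\le2.07 .$$
Since $G(s)\ge s-s^3/2$ on $[0,1]$, it follows that $h<1/4$.

**Step 2: the choice of $x_0$.** Let $p_-=\sup\{x:u(x)<-h\}$ and $p_+=\inf\{x:u(x)>h\}$. The definition of $h$ gives $p_-\le p_+$, and $u(p_\pm)=\pm h$. Let $x_0$ be the first zero of $u$ in $[p_-,p_+]$, and put $v=u\operatorname{sgn}(x-x_0)$. Then $v\ge-h$, $v(x_0)=0$ and $v(\pm\infty)=1$.

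Suppose $h>0$. Moving away from $x_0$ in one of the two directions, $v$ takes the values $0,h,-h$ in this order. If $x_1>x_0$, move right through $x_1$ and $y_1$. If $x_1<x_0$, then $x_1<p_-$, and we move left through $p_-$ and $x_1$.

**Step 3: Hölder's inequality.** Put
$$r(s)=\Big(\frac{1-s}{1+s}\Big)^2,\qquad R=r(-h),\qquad t=1-\frac1R=\frac{4h}{(1+h)^2}.$$
The integral to be estimated is $I=\int(1-v)^4=\int r(v)a^2$, and $r(v)\le R$. Therefore
$$W:=\int\Big(1-\frac{r(v)}R\Big)^{3/4}|a|^{3/2}|v'|\,dx\le\Big(A-\frac IR\Big)^{3/4}\|u'\|_4=Q\Big(1-\frac I{RA}\Big)^{3/4}.$$
Since $1-0.96/R=t+0.04(1-t)$, it suffices to prove
$$W\ge2.07\,\big(t+0.04(1-t)\big)^{3/4}. \tag{11}$$

**Step 4: a lower bound for $W$.** Counting the crossings found in Step 2,
$$W\ge2\int_0^1(1-r/R)^{3/4}dG+2\int_{-h}^h(1-r/R)^{3/4}dG .$$
On $[0,1]$, concavity gives $(1-r/R)^{3/4}\ge1-r+rt^{3/4}$. The substitution $s=\cos\varphi$ gives
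$$2\int_0^1r\,dG=\frac{35\pi}8-\frac{40}3>0.411,\qquad 2\int_0^1(1-r)\,dG=\frac{40}3-4\pi>0.766 .$$

On $[0,h]$ we have $1-r/R\ge t$. On $[-h,0]$, convexity of $r$ gives $1-r(s)/R\ge t(1+s/h)$. The density of $dG$ increases there, so Chebyshev's integral inequality gives $\int_{-h}^0(1+s/h)^{3/4}dG\ge\frac47G(h)$. The second term in the bound for $W$ is thus at least $\frac{22}7G(h)t^{3/4}\ge3ht^{3/4}$. Altogether,
$$W\ge0.766+(0.411+3h)\,t^{3/4}.$$

**Step 5: proof of (11).** If $t\le0.2$, the right side of (11) is less than $2.07\cdot4^{-3/4}<0.766$, and we are done.

If $t\ge0.2$, concavity gives
$$(t+0.04(1-t))^{3/4}\le t^{3/4}+0.03(1-t)t^{-1/4}\le t^{3/4}+0.036.$$
Since $0.766-2.07\cdot0.036>0.69$, it remains to check that
$$g(h):=(1.66-3h)\Big(\frac{4h}{(1+h)^2}\Big)^{3/4}\le0.69\qquad(0<h\le\tfrac14).$$
The function $\log g$ is concave on this interval. At $h=3/16$ we have $g<0.684$ and $0<(\log g)'<0.004$. The tangent line at that point gives $g<0.685$. □

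**Proposition 9.** Any two kinks $u,v$ with energy at most $\bar{\mathcal E}$ are translates of each other.

*Proof.* By Lemmas 1(b) and 2, both kinks have $A\le\bar A$. By Lemmas 7 and 8, we may translate them so that, with $\varsigma=\operatorname{sgn}x$,
$$\|u-\varsigma\|_4^4\le0.96\bar A,\qquad \|v-\varsigma\|_4^4\le0.96\bar A .$$
Put $z=u-v\in H$ and $y=u+v$. Subtract the two equations and test with $z$:
$$\|M^{1/2}z\|^2+\frac18\int z^2(z^2+3y^2-4)=0 .$$
We have $4-3y^2\le\frac32(y-2\varsigma)^2$, because the difference is $\frac12(3y-2\varsigma)^2$. Also $z(y-2\varsigma)=(u-\varsigma)^2-(v-\varsigma)^2$. Hence
$$\int z^4\le\frac32\int\big[(u-\varsigma)^2-(v-\varsigma)^2\big]^2\le\frac32\big(\|u-\varsigma\|_4^4+\|v-\varsigma\|_4^4\big)\le2.88\,\bar A .$$

The function $\tau\mapsto\mathcal E(v+\tau z)-\frac18\tau^2(1-\tau)^2\int z^4$ is a polynomial of degree at most three. Its derivative vanishes at 0 and 1, so it is monotone on $[0,1]$. By Lemma 1(b),
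$$\max_{0\le\tau\le1}\mathcal E(v+\tau z)\le\bar{\mathcal E}+\frac1{128}\int z^4\le\bar{\mathcal E}+0.0225\,\bar A<\mathcal E_* .$$
Proposition 6(b) now applies. □

## 6. Test functions

**Lemma 10.** $\inf_X\mathcal E<\bar{\mathcal E}$.

*Proof. Case (I).* Take $u=\tanh(x/2)$. Then $A=8/3$, $\|u'\|^2=2/3$ and $\|u''\|^2=2/15$. Hölder's inequality in frequency gives $\|D^{\alpha/2}u\|^2\le\frac23\,5^{1-\alpha/2}$. So
$$\mathcal E(u)\le\frac b3+\frac{1-b}{3(\alpha-1)}+\frac13=f(8/3).$$
For α < 4 the inequality is strict. For α = 4, the function $u''''$ is a polynomial of degree five in $u$. So $u$ does not solve (3), and it is not a minimizer.

*Case (II).* Let $p(\xi)=1-q\xi^2$ and
$$u_q(x)=\frac2\pi\int_0^1p(\xi)\frac{\sin x\xi}{\xi}\,d\xi .$$
Then $\widehat{u_q'}=2p\mathbf 1_{[-1,1]}$ and $u_q\in X$. Moreover,
$$\|D^{\alpha/2}u_q\|^2=\frac{4J_q}{\pi(\alpha-1)},\qquad J_q=(\alpha-1)\int_0^1\xi^{\alpha-2}p(\xi)^2d\xi .$$
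Write $A_q=\|1-u_q^2\|^2$. Optimizing over dilations gives
$$\min_{\lambda>0}\mathcal E(u_q(\lambda\,\cdot))=\frac{\alpha}{8(\alpha-1)}\,A_q^{1-\theta}\Big(\frac{16J_q}\pi\Big)^\theta .$$
So we need $q$ with $A_q^{1-\theta}(16J_q/\pi)^\theta<2.36$.

We compute $A_q$ exactly. The transform $\hat a$ is even and supported in $[-2,2]$. From $a'=-2u_qu_q'$ we get, for almost every $0<k<2$,
$$\hat a(k)=\frac4{\pi k}\,\mathrm{p.v.}\!\int_{k-1}^1\frac{p(\xi)p(k-\xi)}{\xi}\,d\xi=\frac2\pi\,\mathrm{p.v.}\!\int_{k-1}^1\frac{p(\xi)p(k-\xi)}{\xi(k-\xi)}\,d\xi .$$
With $k=1+t$ and $\ell=-\log|t|$, this is $\frac4\pi(F_0+qF_1+q^2F_2)$, where
$$F_0=\frac\ell{1+t},\qquad F_1=1-t-(1+t)\ell,\qquad F_2=\frac{1+3t-3t^2-t^3}{12}.$$
Use $\int_{-1}^1t^{2j}\ell^n\,dt=2\,n!/(2j+1)^{n+1}$ and expand $(1+t)^{-1}$ and $(1+t)^{-2}$ in power series. The integrals over $(-1,1)$ are
$$\int F_0^2=\frac{\pi^2}2,\qquad \int F_0F_1=\frac{\pi^2}2-6,\qquad \int F_1^2=\frac{88}{27},$$
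$$\int F_0F_2=\frac{22}{27}-\frac{\pi^2}{12},\qquad \int F_1F_2=-\frac{22}{75},\qquad \int F_2^2=\frac4{105}.$$
By Plancherel's theorem,
$$A_q=\frac{16}{\pi^3}\Big[\frac{\pi^2}2-(12-\pi^2)q+\Big(\frac{44}9-\frac{\pi^2}6\Big)q^2-\frac{44}{75}q^3+\frac4{105}q^4\Big].$$
In particular $A_{2/5}=2.3557\ldots<2.36$ and $A_1=2.8380\ldots<2.84$.

For α ≥ 10, take $q=2/5$. The quantity $J_q=\int_0^1p(\tau^{1/(\alpha-1)})^2d\tau$ decreases in α, and it is less than 0.457 at α = 10. So $16J_q/\pi<2.33$, and the required inequality holds.

For 4 < α ≤ 10, take $q=1$, so that $J_1=8/((\alpha+1)(\alpha+3))$. It suffices to show
$$\frac{128}{\pi(\alpha+1)(\alpha+3)}\le2.84\Big(\frac{2.36}{2.84}\Big)^\alpha .$$
The logarithm of the left side is convex in α, and that of the right side is affine. So we need only check the endpoints. At α = 4 the left side is below 1.17 and the right side exceeds 1.35. At α = 10 they are below 0.29 and above 0.44, respectively. □

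## 7. Proof of Theorem 1

**Uniqueness.** Lemma 10 and Proposition 6(a) give a kink $u$ with $\mathcal E(u)<\bar{\mathcal E}$. By Proposition 9, every kink with energy at most $\bar{\mathcal E}$ is a translate of $u$. Proposition 6(a) then shows that $\mathcal E(v)\ge\mathcal E(u)$ whenever $\mathcal E(v)\le\bar{\mathcal E}$. So $u$ is a global minimizer.

The function $-u(-x)$ is also a minimizer, so it equals $u(x+y)$ for some $y$. Thus $u(\cdot+y/2)$ is odd. Replace $u$ by this translate and set $\phi(x)=u(\omega x)$.

**Nondegeneracy.** We have $2A/A_*\le2\bar A/A_*<1.692$ and $\sqrt{0.692}<5/6$. By (8), $\langle Lg,g\rangle\ge\frac16\|g\|^2$ whenever $g\perp w$ in $L^2$. Also $Lw=0$. The claim follows because $\mathcal L$ is unitarily equivalent to $2L$.

**Tail.** We have $w=K*\mu$ with $\mu=Vw$. The function μ is even, $|\mu|\le C\langle x\rangle^{-1-2\alpha}$, and $\int\mu=\frac32\int_{-1}^1(1-s^2)\,ds=2$.

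In $\int K(x-y)\mu(y)\,dy$, the region $|y|>x/2$ contributes $O(x^{-1-2\alpha})$. For $|y|\le x/2$, formula (5) gives
$$K(x-y)=c\,C_\alpha\big(x^{-1-\alpha}+(1+\alpha)yx^{-2-\alpha}\big)+O(\langle y\rangle^2x^{-3-\alpha}).$$
The term linear in $y$ integrates to zero against μ. Hence $w(x)=2c\,C_\alpha x^{-1-\alpha}+O(x^{-3-\alpha})$. Since $2c=\omega^\alpha$, this is the stated formula for φ′. Integrating gives the formula for φ. □

## 8. Proof of Theorem 2

**Part 1.** Write $U(t,x)=v(2t,\omega x)$. The equation becomes the $L^2$ gradient flow $v_t=-\mathcal E'(v)$. For $g=v-\chi$ it reads $g_t+Mg=\mathcal N(g)$. Here $\mathcal N$ is Lipschitz on bounded subsets of $H$, and $\|\mathcal N(g)\|_H\le C(\|g\|_\infty)(1+\|g\|_H)$.

The contraction principle gives a local solution. It is smooth for $t>0$ and satisfies $\frac d{dt}\mathcal E(v)=-\|v_t\|^2$. The energy controls $\|v\|_\infty$, as shown at the start of Section 4. So Gronwall's inequality makes the solution global.

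Let $u$ be the minimizer and $O$ its orbit. Put $\Delta(t)=\mathcal E(v(t))-\mathcal E(u)$. There are $t_n\to\infty$ with $\|\mathcal E'(v(t_n))\|_{H^*}\le\|v_t(t_n)\|\to0$. By Lemma 5 and Proposition 9, a subsequence of $v(t_n)$ approaches $O$. Hence $\Delta(t)\downarrow0$, and by (9) the solution eventually stays within distance $\delta_0$ of $O$. From then on, (9) gives
$$\Delta'\le-\|\mathcal E'(v)\|_{H^*}^2\le-(c_1^2/C_1)\,\Delta .$$
So Δ and $\operatorname{dist}_H(v(t),O)$ decay exponentially.

Since $\int_t^{t+1}\|v_t\|\le\Delta(t)^{1/2}$, the solution converges exponentially in $\chi+L^2$. Let $u(\cdot+y(t))$ be a point of $O$ nearest to $v(t)$. We have
$$c_2\min\{|y|,1\}\le\|u(\cdot+y)-u\|,\qquad \|u(\cdot+y)-u\|_H\le|y|\,\|u'\|_H$$
for some $c_2>0$. The first bound shows that $y(t)$ converges exponentially. The second then gives exponential convergence of $v(t)$ in $H$.

**Part 2.** The nonlinearity is Lipschitz on bounded subsets of $H$. So the equation is locally well posed in $X\times L^2$, and it preserves higher regularity. By approximation with smooth solutions, the energy and the momentum $\int U_tU_x$ are conserved. The energy plus ν times the momentum equals
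$$\tfrac12\|U_t+\nu U_x\|^2+E[U].$$
For data near $(\phi,-\nu\phi')$, this conserved quantity is close to $E[\phi]=\min E$. Hence $\|U_t+\nu U_x\|$ and $E[U]-E[\phi]$ stay small. By (9) and continuity in time, $U$ stays close in $H$ to a translate of φ. Since $H\subset H^1$, $U_t$ stays close in $L^2$ to the same translate of $-\nu\phi'$. These bounds and translation invariance give a uniform local existence time, so the solution is global. □
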